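\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ceff}{\tilde{\mathfrak{c}}}
\newcommand{\vac}{\left|0\right>}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\title{Polar Weights and the Level of Modular Invariance for Vertex Operator Algebras and Superalgebras}
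\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The central charge $\cc$ and the conformal weights of a strongly rational vertex operator algebra are rational numbers. We bound their numerators and denominators, and the number of linearly independent characters, by a polynomial in two low energy invariants: the effective central charge, and the number $n$ of conformal weights below $\cc/24$. No unitarity or positivity is assumed, and nothing is assumed about the total number of modules. At bounded effective central charge, every prime and every square dividing the denominator of an exponent is $O(n^{2+\eps})$, and the power $2$ is optimal. The results extend to twisted modules over vertex operator superalgebras. The proof uses the gonality of modular curves and estimates for operator valued Kloosterman sums.
\end{abstract}

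\section{Introduction}

Modular invariance of characters was discovered for affine Kac-Moody algebras by Kac and Peterson \cite{KacPeter}, and was shown by Zhu \cite{Zhu} to be a property of all rational $C_2$-cofinite vertex operator algebras (VOAs). Dong, Li and Mason \cite{DLM} extended Zhu's theorem to twisted modules. Van Ekeren \cite{VE} extended it further to vertex operator superalgebras (VOSAs) with rational conformal weights. The hypotheses of these theorems have recently been weakened in several directions, see for instance \cite{AvEL}, \cite{DRXZ} and \cite{Liu}. The present paper is about their conclusion. We ask which modular groups and which exponents can occur, and how this is governed by the states of low energy.

Let $V$ be a strongly rational VOA of central charge $\cc$ (definitions are collected in Section \ref{definitions}). An irreducible $V$-module $M$ has a conformal weight $h_M$ and a character
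\[
\chi_M(\tau) = \tr_M q^{L_0 - \cc/24} \in q^{h_M - \cc/24}\Z[[q]], \qquad q = e^{2\pi i \tau}.
\]
The qualitative picture is given by the following theorem. Its three assertions are proved in \cite{Zhu}, \cite{DLM} and \cite{DLN} respectively, and the second goes back to Anderson and Moore \cite{AM} and Vafa \cite{Vafa}.
\vspace{.3cm}
\begin{thm}[Zhu; Dong, Li and Mason; Dong, Lin and Ng] \label{known}
The characters of a strongly rational VOA converge on the upper half plane $\HH$ and span a finite dimensional $SL_2(\Z)$-invariant space. The numbers $\cc$ and $h_M$ are rational. Each character is invariant under a congruence subgroup.
\end{thm}

The denominators of $\cc$ and $h_M$ can be bounded by categorical methods, in terms of the global dimension or of the number of irreducible modules \cite{Etingof}, \cite{BNRW}. Classification programmes accordingly proceed by fixing the number of modules or of characters, see \cite{MMS} and \cite{Landscape}. But these numbers involve the entire spectrum, and no low energy computation reveals them.

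We shall use only the part of the spectrum that lies below the threshold $\cc/24$. Call $h_M$ a \emph{polar weight} if $h_M < \cc/24$, that is, if $\chi_M$ has a pole at $q = 0$. The worst pole has order $\ceff/24$, where $\ceff = \cc - 24 \min_M h_M$ is the effective central charge. Throughout, $X \ll_\eps Y$ means $X \leq C_\eps Y$ with a constant that depends only on $\eps > 0$. All such constants below are effectively computable.
\vspace{.3cm}
\begin{thm}[Main Theorem] \label{main}
Let $n, \mu \geq 1$. Let $V$ be a strongly rational VOA with $\ceff \leq 24\mu$, whose polar weights lie in at most $n$ classes modulo $\Z$. There is a number
\[
B = B(n, \mu) \ll_\eps (n^5 \mu^9)^{1+\eps},
\]
independent of $V$, such that the following hold for every irreducible $V$-module $M$, polar or not.
\begin{enumerate}[(a)]
\item The denominator of $h_M - \cc/24$ is at most $B$.

\item Every prime dividing this denominator is $\ll_\eps (n^2\mu^3)^{1+\eps}$, and every perfect square dividing it is $\ll_\eps (n^2\mu^4)^{1+\eps}$.

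\item The characters of $V$ span a space of dimension at most $2\mu B^4$, and $|h_M - \cc/24| \leq 3\mu^2 B^8$.
\end{enumerate}
\end{thm}

The case $M = V$ bounds the numerator and the denominator of $\cc$ itself. So for given $n$ and $\mu$ the central charge and the whole set of conformal weights range over an effectively computable finite list. This includes nonunitary VOAs, for which $\ceff$ alone gives no lower bound on $\cc$.

Part (b) can also be read in the other direction. At bounded $\ceff$, a single conformal weight with a large prime $p$ in its denominator forces the existence of $\gg_\eps p^{1/2-\eps}$ distinct weights below $\cc/24$. A rank one lattice VOA has about $p^{1/2}$ of them, so the power of $n$ in (b) cannot be lowered.

The corresponding result for twisted modules and superalgebras is as follows. We use the conventions of \cite{VE}.
\vspace{.3cm}
\begin{thm} \label{super}
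Let $V$ be a $C_2$-cofinite VOSA with rational conformal weights, bounded below. Let $G$ be a finite group of automorphisms containing the parity involution $\sigma_V$, and suppose $V$ is $g$-rational for all $g \in G$. Suppose also that $V^G$ contains a strongly rational VOA with the same Virasoro vector. Let $\Lambda$ be the set of all eigenvalues of $L_0 - \cc/24$ on irreducible positive energy $g$-twisted $V$-modules, $g \in G$. Assume that $\Lambda \subset [-\mu, \infty)$ and that its negative elements lie in at most $n$ classes modulo $\Z$, where $n, \mu \geq 1$. Then the conclusions of Theorem \ref{main} hold for all these twisted modules. The dimension bound holds for the span of all the supertrace functions $S_M(\vac, \tau)$ of \cite{VE}.
\end{thm}

Both theorems follow from a result about modular functions. Let $\CC$ be a finite dimensional $SL_2(\Z)$-invariant space of weakly holomorphic modular functions for a congruence subgroup. We say that $\CC$ has \emph{type} $(n, \mu)$ if all exponents in the $q$-expansions of its elements are at least $-\mu$, and the negative ones lie in at most $n$ classes modulo $\Z$.
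\vspace{.3cm}
\begin{thm} \label{level}
Let $\CC$ be an irreducible space of type $(n, \mu)$, where $n, \mu \geq 1$, and let $N$ be its level. Let $N_1$ be the product of the primes that divide $N$ exactly once, and let $Q^2$ be the largest square dividing $N$. Then
\[
N_1 \ll_\eps (n^2\mu^3)^{1+\eps}, \qquad Q \ll_\eps (n\mu^2)^{1+\eps}, \qquad N \ll_\eps (n^5\mu^9)^{1+\eps}.
\]
\end{thm}

The factors $N_1$ and $Q$ are treated by different methods. If $Q$ is large, we use Clifford theory to find an element of $\CC$ that is regular at most of the cusps of the modular curve $X(N)$. This conflicts with the linear lower bound on gonality due to Zograf \cite{Zograf} and Abramovich \cite{Abramovich}. If $N_1$ is large, we use the linear relations that the polar coefficients of a modular function must satisfy, and show that they have no nonzero solution.

Those relations are classical. They come from the work of Petersson and Rademacher, and we derive them with the Poincar\'e series of Niebur \cite{Niebur}. Their role in conformal field theory is discussed in \cite{MM}. The idea of proving that such a system is nondegenerate by estimating Kloosterman sums is also familiar. It is used by VanderKam \cite{VanderKam} to prove linear independence of Hecke operators. In the theory of Borcherds products, cusp forms give finiteness theorems of a similar kind for Weil representations \cite{BEF}. What is needed here is an estimate that is uniform over all irreducible congruence representations.

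We should say what is not proved. We expect the power $n^5$ in Theorem \ref{level} to be replaceable by $n^2$ for all $N$, but we obtain this only in special cases, such as $N$ squarefree or $N$ a square. The polynomial bounds concern individual denominators and not their least common multiple. They concern the number of independent characters and not the number of modules. Finally, we do not know whether the hypothesis on $n$ can be replaced by a positive lower bound on the conformal weights of the nontrivial modules.

The paper is organized as follows. Section \ref{definitions} fixes notation. In Section \ref{square} we bound $Q$. In Section \ref{kloosterman} we estimate the Kloosterman sums attached to a congruence representation, and in Section \ref{relations} we use them to bound $N_1$. The three theorems are deduced in Section \ref{proofs}. Section \ref{examples} contains examples, which show how far the bounds are sharp.

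\section{Basic definitions} \label{definitions}

We write $e(z) = e^{2\pi i z}$ and $\tau = x + iy$, and $q^m = e(m\tau)$ for $m \in \R$. The number of positive divisors of an integer $k \neq 0$ is $\sigma_0(k)$, and the number of its prime divisors is $\nu(k)$. We use the standard bounds $\sigma_0(k) \ll_\eps |k|^\eps$ and $10^{\nu(k)} \ll_\eps |k|^\eps$.

A VOA $V$ is \emph{strongly rational} if it is simple, rational, $C_2$-cofinite and isomorphic to its contragredient module, and if $V = \oplus_{k \geq 0} V_k$ with $V_0 = \C\vac$. Such a VOA has finitely many irreducible modules. On each of them $L_0$ is diagonalizable with finite dimensional eigenspaces, and $h_M$ is its lowest eigenvalue.

Let $\G = SL_2(\Z)$ and $T = \mat{1}{1}{0}{1}$, and let $\G_\infty$ be the subgroup generated by $T$ and $-1$. Let $\G(N)$ be the kernel of the surjection $\G \rightarrow SL_2(\Z/N)$, and let $X(N)$ be the compactification of $\G(N) \backslash \HH$. A \emph{modular function for $\G(N)$} is a $\G(N)$-invariant holomorphic function on $\HH$ that is meromorphic on $X(N)$. It has an expansion in powers $q^m$ with $m \in \frac{1}{N}\Z$. We write $\ord f$ for the least exponent in the expansion of $f \neq 0$.
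\vspace{.3cm}
\begin{defn}
A \emph{congruence space} is a finite dimensional space $\CC$ of modular functions for some $\G(N)$, stable under $f \mapsto f \circ \ga$ for all $\ga \in \G$. The least such $N$ is the \emph{level} of $\CC$. A number $m$ is an \emph{exponent} of $\CC$ if $q^m$ occurs in the expansion of some $f \in \CC$.
\end{defn}

The type of a congruence space was defined in the introduction. Since $\G$ acts through a finite group, a space of type $(n, \mu)$ is a direct sum of irreducible spaces of type $(n, \mu)$.

In Sections \ref{square}--\ref{relations} we fix an irreducible congruence space $\CC$ of type $(n, \mu)$ and level $N > 1$. Let $W = \CC^*$, and let $F(\tau) \in W$ be evaluation at $\tau$. Then
\[
F(\ga\tau) = \rho(\ga) F(\tau),
\]
where $\rho$ is an irreducible representation of $SL_2(\Z/N)$ with $\rho(-1) = 1$. We give $W$ an invariant Hermitian norm. Let $P_m$ be the orthogonal projection onto the $e(m)$-eigenspace of $\rho(T)$. We have
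\[
F(\tau) = \sum_{m \in \frac{1}{N}\Z} F_m q^m, \qquad F_m \in P_m W,
\]
and $F_m \neq 0$ exactly when $m$ is an exponent of $\CC$.

Let $E$ be the set of negative exponents. If $E$ were empty, every element of $\CC$ would be holomorphic on $X(N)$, hence constant, and the level would be $1$. Therefore
\begin{align} \label{sizeE}
1 \leq |E| \leq n\lceil \mu \rceil \leq 2n\mu.
\end{align}

\section{The square part of the level} \label{square}

We use the following result, which is Theorem 0.1 of \cite{Abramovich} for principal congruence subgroups.
\vspace{.3cm}
\begin{thm}[Abramovich] \label{gonality}
Every nonconstant meromorphic function on $X(N)$ has degree at least $\frac{7}{800}[\G : \pm\G(N)]$.
\end{thm}

We also need to know that the values of a binary quadratic form are spread out. A form $Ax^2 + Bxy + Cy^2$ over $\Z/Q$ is \emph{primitive} if no prime factor of $Q$ divides all of $A$, $B$ and $C$. A vector in $(\Z/Q)^2$ is \emph{unimodular} if it is nonzero modulo every prime factor of $Q$.
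\vspace{.3cm}
\begin{lemma} \label{values}
Let $\phi$ be a primitive binary quadratic form over $\Z/Q$, and let $R \subseteq \Z/Q$. The proportion $\theta$ of unimodular vectors $v$ with $\phi(v) \in R$ satisfies
\[
\theta^2 \leq 2\zeta(2)^2 \, |R| \, \frac{\sigma_0(Q)}{Q}.
\]
\end{lemma}

\begin{proof}
Let $w(t)$ be the proportion of all $v \in (\Z/Q)^2$ with $\phi(v) = t$. The unimodular vectors have density at least $1/\zeta(2)$. So the Cauchy-Schwarz inequality gives $\theta^2 \leq \zeta(2)^2 |R| \sum_t w(t)^2$. The last sum is multiplicative in $Q$, and it is enough to prove
\begin{align} \label{collision}
\sum_t w(t)^2 \leq (2, p)(s+1) p^{-s} \qquad \text{for $Q = p^s$}.
\end{align}
One of $\phi(1, 0)$, $\phi(0, 1)$ and $\phi(1, 1)$ is a unit. After a linear change of variables we may therefore assume that $A$ is a unit.

The distribution $w$ is the average over $y$ of the distributions of $x \mapsto \phi(x, y)$. By convexity it suffices to prove (\ref{collision}) for each fixed $y$. The sum is then the probability that
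\[
\phi(x+d, y) - \phi(x, y) = d(2Ax + Ad + By)
\]
vanishes, for uniformly random $x, d \in \Z/p^s$. For $0 \leq j \leq s$, the probability that $(d, p^s) = p^j$ is at most $p^{-j}$. Given such a $d$, the second factor vanishes modulo $p^{s-j}$ with probability at most $(2, p)p^{j-s}$. Summing over $j$ gives (\ref{collision}).
\end{proof}

\vspace{.3cm}
\begin{prop} \label{Qbound}
If $Q^2$ divides $N$ then $Q \leq 10^5 \, \sigma_0(Q) \, n\mu^2$.
\end{prop}

\begin{proof}
Assume $Q > 1$ and put $L = N/Q$. Since $N$ divides $L^2$, the map $X \mapsto 1 + LX$ is an isomorphism from the additive group $\mathfrak{sl}_2(\Z/Q)$ onto $\G(L)/\G(N)$. Choose a nonzero eigenvector $f \in \CC$ of this abelian group. Then
\[
f \circ (1 + LX) = e(\psi(X)/Q) f
\]
for a linear map $\psi : \mathfrak{sl}_2(\Z/Q) \rightarrow \Z/Q$. For $\ga \in \G$, the function $f \circ \ga$ is an eigenvector with $\psi(X)$ replaced by $\psi(\ga X \ga^{-1})$.

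The functions $f \circ \ga$ span $\CC$. If $\psi$ vanished modulo a prime $p \mid Q$, then $\G(N/p)$ would fix all of them, contrary to the definition of $N$. Hence $f$ is nonconstant, and the quadratic form
\[
\phi(a, c) = \psi \mat{-ac}{a^2}{-c^2}{ac}
\]
is primitive.

For $\ga = \mat{a}{b}{c}{d}$ we have $\ga \mat{0}{1}{0}{0} \ga^{-1} = \mat{-ac}{a^2}{-c^2}{ac}$. Applying $T^L$ therefore gives
\[
(f \circ \ga)(\tau + L) = e(\phi(a, c)/Q) \, (f \circ \ga)(\tau).
\]
So every exponent $m$ occurring in $f \circ \ga$ satisfies $Nm \equiv \phi(a, c) \pmod Q$.

Let $R = \{Nm \bmod Q : m \in E\}$. The residue of $Nm$ depends only on the class of $m$ modulo $\Z$, so $|R| \leq n$. We have shown that $\ord(f \circ \ga) \geq 0$ unless $\phi(a, c) \in R$. In all cases $\ord(f \circ \ga) \geq -\mu$.

Each cusp of $X(N)$ corresponds to $N$ elements of $\G/{\pm\G(N)}$, and has local parameter $q^{1/N}$. The first column of $\ga$ is equidistributed among the unimodular vectors modulo $Q$. Counting poles, we find
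\[
\deg f = \sum_{\ga \in \G/\pm\G(N)} \max\left(0, -\ord(f \circ \ga)\right) \leq \mu \theta \, [\G : \pm\G(N)],
\]
with $\theta$ as in Lemma \ref{values}. Theorem \ref{gonality} gives $\theta \geq 7/(800\mu)$. The proposition follows from Lemma \ref{values}, because $2\zeta(2)^2 (800/7)^2 < 10^5$.
\end{proof}

\section{Kloosterman sums} \label{kloosterman}

We begin with a fact about a single prime. It says that the eigenspaces of two different unipotent subgroups are nearly orthogonal. In essence it is the known estimate for the Bessel functions of $GL_2(\F_p)$, for which see \cite{PS}. We give the proof because we need all eigenvalues, including the trivial one. Write $u(x) = \mat{1}{x}{0}{1}$ and $U = \{u(x) : x \in \F_p\}$.
\vspace{.3cm}
\begin{lemma} \label{bessel}
Let $\rho_p$ be a nontrivial irreducible unitary representation of $SL_2(\F_p)$, and let $P$ and $P'$ be projections onto eigenspaces of $U$. If $\ga \in SL_2(\F_p)$ is not upper triangular then
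\[
\|P' \rho_p(\ga) P\| \leq 2p^{-1/2}.
\]
\end{lemma}

\begin{proof}
The bound is trivial for $p \leq 3$, so let $p \geq 5$. Then $\rho_p$ occurs in an irreducible representation $\pi$ of $GL_2(\F_p)$ of dimension greater than $1$, and it suffices to prove the bound for $\pi$.

We recall the classification of such $\pi$ \cite{PS}. Each nontrivial character of $U$ occurs in $\pi$ exactly once. On a nonscalar matrix with trace $t$ and determinant $\Delta$, the character of $\pi$ takes a value $\chi(t, \Delta)$, given as follows.
\begin{itemize}
\item In the principal series, $\dim \pi = p+1$, $\dim \pi^U = 2$, and $\chi(t, \Delta) = \sum \alpha_1(z_1)\alpha_2(z_2)$. Here $\alpha_1 \neq \alpha_2$ are characters of $\F_p^\times$, and the sum is over $(z_1, z_2) \in \F_p^2$ with $z_1 + z_2 = t$ and $z_1z_2 = \Delta$.

\item For a twist of the Steinberg representation, $\dim \pi = p$ and $\dim \pi^U = 1$. The value $\chi(t, \Delta)$ is the same sum with $\alpha_1 = \alpha_2$, minus $\alpha_1(\Delta)$.

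\item For a cuspidal representation, $\pi^U = 0$ and $\chi(t, \Delta) = -\sum \alpha(z)$. Here $\alpha$ is a character of $\F_{p^2}^\times$, and $z$ runs over the elements of trace $t$ and norm $\Delta$.
\end{itemize}

Suppose first that $P$ and $P'$ both belong to nontrivial characters of $U$. The diagonal matrices permute these characters transitively. So $\|P'\pi(\ga)P\| = \|P\pi(g)P\|$ for some $g \in GL_2(\F_p)$ that is not upper triangular. Since $P$ has rank one, this norm equals $|\tr P\pi(g)|$. As $x$ varies, the matrix $u(x)g$ is nonscalar of fixed determinant $\Delta$, and its trace is a nonconstant affine function of $x$. Hence
\[
\|P'\pi(\ga)P\| = \frac{1}{p} \Big| \sum_{t \in \F_p} e(kt/p) \chi(t, \Delta) \Big|
\]
for some $k \neq 0$ in $\F_p$. By the list above, the sum is a twisted Kloosterman sum over the elements of norm $\Delta$ in $\F_p \times \F_p$ or in $\F_{p^2}$. By Weil's theorem it has absolute value at most $2\sqrt{p}$ (see \cite{Weil}, and Section 7 of \cite{Deligne}).

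In the remaining cases, let $P_0$ be the projection onto $\pi^U$. It commutes with the diagonal matrices. By the Bruhat decomposition we may assume that $\ga = w = \mat{0}{-1}{1}{0}$. After taking adjoints if necessary, we may also assume that $P = P_0$.

The Hilbert-Schmidt norm of $P'\pi(w)P_0$ is the same for all $p-1$ projections $P'$ belonging to nontrivial characters, since $w$ normalizes the diagonal matrices. The squares of these norms sum to at most $\dim \pi^U \leq 2$. So each square is at most $2/(p-1) \leq 4/p$.

Finally, the squared Hilbert-Schmidt norm of $P_0\pi(w)P_0$ is
\[
\frac{1}{p^2} \sum_{x, y \in \F_p} \tr \pi\left( \mat{1}{x}{0}{1} \mat{1}{0}{y}{1} \right)
= \frac{1}{p^2} \Big( 2p \dim \pi^U - \dim \pi + (p-1) \sum_{t \neq 2} \chi(t, 1) \Big).
\]
In the principal series and Steinberg cases the sum over $t$ equals $-1$, and the right hand side equals $2/p$ and $1/p^2$ respectively. In the cuspidal case $P_0 = 0$.
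\end{proof}

We return to the representation $\rho$ of level $N$.
\vspace{.3cm}
\begin{defn}
For $l, m \in \frac{1}{N}\Z$ and an integer $c \geq 1$, the \emph{Kloosterman sum} of $\rho$ is the operator
\[
K(l, m; c) = \sum_{\substack{a, d \bmod c \\ ad \equiv 1 \bmod c}} e\left(\frac{ma + ld}{c}\right) P_l \, \rho(\ga)^{-1} P_m, \qquad \ga = \begin{pmatrix} a & (ad-1)/c \\ c & d \end{pmatrix}.
\]
\end{defn}
Replacing $a$ by $a + c$ replaces $\ga$ by $T\ga$, and replacing $d$ by $d + c$ replaces $\ga$ by $\ga T$. Neither changes the summand, so the sum is well-defined.

For $c \geq 1$ we write $c = c_1c_2$, where $c_1$ is prime to $N$ and every prime factor of $c_2$ divides $N$.
\vspace{.3cm}
\begin{prop} \label{Kbound}
For $m \neq 0$ we have
\[
\|K(l, m; c)\| \leq \sigma_0(c_1) \, (Nm, c_1)^{1/2} \, c_1^{1/2} \cdot c_2 \, (c_2, N_1)^{1/2} \cdot 2^{\nu(N)} N_1^{-1/2}.
\]
\end{prop}

\begin{proof}
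By the Chinese remainder theorem, $\rho$ is a tensor product of irreducible representations $\rho_p$ of the groups $SL_2(\Z/p^k)$, where $p^k$ exactly divides $N$. Each $\rho_p$ is nontrivial, by minimality of $N$. An $N^\text{th}$ root of unity factors uniquely into roots of unity of orders dividing the $p^k$. So $P_l$ and $P_m$ are tensor products of eigenprojections. We apply Lemma \ref{bessel} at the primes $p \mid N_1$ not dividing $c$, and the trivial bound at the others. For every $\ga$ with lower left entry $c$ this gives
\begin{align} \label{angle}
\|P_l \, \rho(\ga)^{-1} P_m\| \leq 2^{\nu(N)} (c_2, N_1)^{1/2} N_1^{-1/2}.
\end{align}

Put $r = Nm$ and $r' = Nl$, and let $L = Nc_2$, so that $Nc = c_1L$ with $(c_1, L) = 1$. Letting $a$ and $d$ run modulo $Nc$, we have
\[
K(l, m; c) = \frac{1}{N^2} \sum_{\substack{a, d \bmod c_1L \\ ad \equiv 1 \bmod c}} e\left(\frac{ra + r'd}{c_1L}\right) P_l \, \rho(\ga)^{-1} P_m.
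\]
The upper right entry $b$ of $\ga$ satisfies $c_1b = (ad-1)/c_2$. So the reduction of $\ga$ modulo $N$ depends only on $a$ and $d$ modulo $L$. The sum therefore factors as
\[
\Bigg( \sum_{\substack{a, d \bmod c_1 \\ ad \equiv 1 \bmod c_1}} e\left(\frac{\bar{L}(ra + r'd)}{c_1}\right) \Bigg)
\Bigg( \frac{1}{N^2} \sum_{\substack{a, d \bmod L \\ ad \equiv 1 \bmod c_2}} e\left(\frac{\bar{c}_1(ra + r'd)}{L}\right) P_l \, \rho(\ga)^{-1} P_m \Bigg),
\]
where $L\bar{L} \equiv 1 \pmod{c_1}$ and $c_1\bar{c}_1 \equiv 1 \pmod L$.

The first factor is a classical Kloosterman sum. Weil's bound (Corollary 11.12 of \cite{IK}) shows that its absolute value is at most $\sigma_0(c_1)(r, c_1)^{1/2}c_1^{1/2}$. The sum in the second factor has at most $N^2c_2$ terms, each bounded by (\ref{angle}).
\end{proof}

\section{Relations among polar coefficients} \label{relations}

We write $I_s$, $J_s$ and $K_s$ for the usual Bessel functions.
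\vspace{.3cm}
\begin{prop} \label{identity}
Put $v_m = |m|^{1/2} F_m$. For every $l \in E$ we have the absolutely convergent identity
\begin{align} \label{polarrelation}
v_l = 2\pi \sum_{m \in E} \sum_{c \geq 1} \frac{1}{c} \, J_1\left(\frac{4\pi\sqrt{lm}}{c}\right) K(l, m; c) \, v_m.
\end{align}
\end{prop}

\begin{proof}
For $m < 0$ and $s \geq 1$ let
\[
\varphi_{m, s}(\tau) = 2\pi \, |my|^{1/2} \, I_{s-1/2}(2\pi|m|y) \, e(mx).
\]
Thus $\varphi_{m, 1} = q^m - \bar{q}^{|m|}$, where $\bar{q}^{|m|}$ denotes the complex conjugate of $q^{|m|}$. As $y \rightarrow 0$ we have $\varphi_{m, s} = O(y^s)$. So for $s > 1$ the Poincar\'e series
\[
G_s(\tau) = \sum_{m \in E} \; \sum_{\ga \in \G_\infty \backslash \G} \varphi_{m, s}(\ga\tau) \, \rho(\ga)^{-1} F_m
\]
converges absolutely and locally uniformly, and satisfies $G_s(\ga\tau) = \rho(\ga)G_s(\tau)$.

We group the terms with $c \geq 1$ into double cosets, and use $\ga\tau = a/c - 1/(c^2(\tau + d/c))$. Unfolding gives the Fourier expansion
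\begin{align} \label{fourier}
G_s(\tau) = \sum_{m \in E} \varphi_{m, s}(\tau) F_m + \sum_{l \in \frac{1}{N}\Z} e(lx) \sum_{m \in E} \sum_{c \geq 1} A_s(l, m, c; y) K(l, m; c) F_m,
\end{align}
where
\[
A_s(l, m, c; y) = \int_{\R} \varphi_{m, s}\left(\frac{-1}{c^2(t+iy)}\right) e(-lt) \, dt.
\]
This integral is evaluated in the proof of Theorem 1 of \cite{Niebur}. (There $l$ and $m$ are integers. Rescaling $t + iy$ by $N$ reduces our integral to that case, with $(l, m, c)$ replaced by $(Nl, Nm, Nc)$.) With $z = 4\pi\sqrt{|lm|}/c$ the result is
\[
A_s(l, m, c; y) = \left\{\begin{array}{ll}
4\pi c^{-1} |my|^{1/2} K_{s-1/2}(2\pi|l|y) \, J_{2s-1}(z) & \text{if $l < 0$}, \\[4pt]
4\pi c^{-1} |my|^{1/2} K_{s-1/2}(2\pi|l|y) \, I_{2s-1}(z) & \text{if $l > 0$}, \\[4pt]
\dfrac{4\pi^{1+s}|m|^s}{(2s-1)\Gamma(s)} \, c^{-2s} y^{1-s} & \text{if $l = 0$}.
\end{array}\right.
\]

For $s \geq 1$ we have $|J_{2s-1}(z)| \leq I_{2s-1}(z) \leq ze^z$. It follows that $A_s = O(c^{-2}e^{-\pi|l|y})$, uniformly in $l$, $c$, $1 \leq s \leq 2$ and $y \geq y_0$, for any fixed $y_0 > 0$. By Proposition \ref{Kbound}, the sum $\sum_c c^{-2}\|K(l, m; c)\|$ is bounded independently of $l$. So we may let $s \rightarrow 1$ termwise in (\ref{fourier}). The limit $G_1$ satisfies $G_1(\ga\tau) = \rho(\ga)G_1(\tau)$. Since $y^{1/2}K_{1/2}(2\pi|l|y) = \frac{1}{2}|l|^{-1/2}e^{-2\pi|l|y}$, it has the form
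\[
G_1 = \sum_{m \in E} F_m \left(q^m - \bar{q}^{|m|}\right) + \sum_{l \geq 0} b_l \, q^l + \sum_{l < 0} b_l \, \bar{q}^{|l|}.
\]
For $l \in E$, the vector $|l|^{1/2} b_l$ is the right hand side of (\ref{polarrelation}).

The difference $F - G_1$ is harmonic, and it is bounded for $y \geq 1/2$. Its norm is $\G$-invariant, so it is bounded on $\HH$. Each of its coordinates is thus a bounded harmonic function on $\G(N) \backslash \HH$. Such a function extends to $X(N)$, and so it is constant. Comparing coefficients of $\bar{q}^{|l|}$ gives $b_l = F_l$ for all $l \in E$.
\end{proof}

\vspace{.3cm}
\begin{prop} \label{N1bound}
We have $N_1 \ll_\eps n^2\mu^3 (N\mu)^\eps$.
\end{prop}

\begin{proof}
Choose $l \in E$ with $\|v_l\|$ maximal. By (\ref{sizeE}) and (\ref{polarrelation}) there is $m \in E$ such that
\begin{align} \label{large}
1 \leq 4\pi n\mu \sum_{c \geq 1} \frac{1}{c} \left| J_1\left(\frac{4\pi\sqrt{lm}}{c}\right) \right| \|K(l, m; c)\|.
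\end{align}
Let $0 < \eps < 1/2$. We have $|J_1(z)| \leq \min(1, z) \leq z^{1/2+\eps}$ for $z > 0$, and $\sqrt{lm} \leq \mu$. By Proposition \ref{Kbound} the sum in (\ref{large}) is therefore
\[
\ll \; \mu^{1/2+\eps} \, 2^{\nu(N)} N_1^{-1/2} \Big( \sum_{c_1} \frac{\sigma_0(c_1)(Nm, c_1)^{1/2}}{c_1^{1+\eps}} \Big) \Big( \sum_{c_2} \frac{(c_2, N_1)^{1/2}}{c_2^{1/2}} \Big).
\]
Grouping the terms of the first sum according to $k = (Nm, c_1)$ shows that it is
\[
\ll_\eps \sum_{k \mid Nm} k^{1/2} \sum_{j \geq 1} (kj)^{-1-\eps/2} \ll_\eps \sigma_0(Nm) \ll_\eps (N\mu)^\eps.
\]
The second sum is at most
\[
\prod_{p \mid N} \left(1 + \frac{p^{1/2}}{p^{1/2}-1}\right) \leq 5^{\nu(N)}.
\]
So (\ref{large}) implies $N_1^{1/2} \ll_\eps n\mu^{3/2}(N\mu)^{2\eps}$. Since $\eps$ is arbitrary, this proves the proposition.
\end{proof}

\section{Proofs of the theorems} \label{proofs}

\begin{proof}[Proof of Theorem \ref{level}]
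We may assume $N > 1$. Since $k \leq 3\lfloor k/2 \rfloor$ for $k \geq 2$, we have $N \leq N_1Q^3$. Propositions \ref{Qbound} and \ref{N1bound} give
\[
N \ll_\eps n^5\mu^9 (N\mu)^\eps,
\]
and hence the stated bound on $N$. Inserting this bound into the same two propositions gives the bounds on $N_1$ and $Q$.
\end{proof}

Let $B = B(n, \mu)$ be the largest level of an irreducible congruence space of type $(n, \mu)$. By Theorem \ref{level} it is finite, and $B \ll_\eps (n^5\mu^9)^{1+\eps}$.
\vspace{.3cm}
\begin{prop} \label{reducible}
Let $\CC$ be any congruence space of type $(n, \mu)$.
\begin{enumerate}[(a)]
\item The denominator of every exponent of $\CC$ satisfies the bounds of Theorem \ref{main} (a) and (b).

\item We have $\dim \CC \leq 2\mu B^4$, and $|\ord f| \leq 3\mu^2B^8$ for all nonzero $f \in \CC$.
\end{enumerate}
\end{prop}

\begin{proof}
Decompose $\CC$ into irreducible spaces. An exponent of $\CC$ is an exponent of one of the summands, so its denominator divides the level $N$ of that summand. A prime factor of $N$ divides $N_1$ or $Q$, and a square factor of $N$ divides $Q^2$. So (a) follows from Theorem \ref{level}.

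A summand of level $N$ lies in the space of functions $f$ on $X(N)$, holomorphic away from the cusps, with $\ord(f \circ \ga) \geq -\mu$ for all $\ga \in \G$. Their poles are bounded by an effective divisor of degree at most $\mu N^3$, so this space has dimension at most $1 + \mu N^3 \leq 2\mu N^3$. Summing over $N \leq B$ shows that $d = \dim \CC$ is at most $2\mu B^4$.

For the last claim we use the Wronskian argument of \cite{MMS}. Choose a basis of $\CC$ whose orders $e_1 < \cdots < e_d$ are distinct. The order of any nonzero $f \in \CC$ is one of the $e_i$. The Wronskian of the basis with respect to $q\frac{d}{dq}$ is holomorphic on $\HH$, has order $\sum_i e_i$, and transforms under $\G$ with weight $d(d-1)$ and a character of finite order. The valence formula gives $\sum_i e_i \leq d(d-1)/12$. Since every $e_i \geq -\mu$, we obtain
\[
e_d \leq \frac{d^2}{12} + d\mu \leq 3\mu^2B^8. \qedhere
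\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{known} the characters span a congruence space. Each of its exponents has the form $h_M - \cc/24 + k$ with $k$ a nonnegative integer. So all exponents are at least $-\ceff/24$, and a negative one comes from a polar weight. The space therefore has type $(n, \mu)$. Since $\ord \chi_M = h_M - \cc/24$, the theorem follows from Proposition \ref{reducible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
For commuting $g, h \in G$ and an $h$-invariant irreducible positive energy $g$-twisted module $M$, the function $S_M(\vac, \tau)$ of \cite{VE} has the form $\tr_M \alpha \, q^{L_0 - \cc/24}$. Here $\alpha$ is a product of an operator implementing $h$, a power of the parity operator, and (for modules of {\sf Type II}) an odd involution. Theorem 1.3 of \cite{VE} states that these functions are holomorphic on $\HH$, and that their span $\CC$, taken over all $g$, $h$ and $M$, is finite dimensional and $\G$-invariant. For $h = \sigma_V$ the operator $\alpha$ is a nonzero scalar. So $\CC$ contains the character of every irreducible twisted module.

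Let $V' \subseteq V^G$ be the strongly rational subalgebra in the hypothesis. It is even and is fixed by $G$. So each $M$ is a finite direct sum of irreducible untwisted $V'$-modules, and $\alpha$ commutes with the action of $V'$. Hence $S_M(\vac, \tau)$ is a linear combination of characters of $V'$, and $\CC$ is a congruence space by Theorem \ref{known}. Its set of exponents is $\Lambda$, so it has type $(n, \mu)$. Now apply Proposition \ref{reducible}.
\end{proof}

\section{Examples} \label{examples}

\subsection{Rank one lattices}

Let $V$ be the VOA of the lattice $\sqrt{2k}\,\Z$, with $k$ prime to $6$. Here $\cc = \ceff = 1$, and the conformal weights are $j^2/4k$ for $0 \leq j \leq k$. The polar ones are those with $j^2 < k/6$. So we may take $\mu = 1$ and $n = 1 + \sqrt{k/6}$.

For $j = 1$ the number $h_M - \cc/24 = (6-k)/24k$ has denominator $24k$. Taking $k$ to be a prime, and then a square, we see that neither occurrence of $n^2$ in Theorem \ref{main} (b) can be replaced by a smaller power.

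\subsection{Nonunitary minimal models}

Let $V$ be the Virasoro minimal model of type $(2, k)$, with $k \geq 5$ odd. Then
\[
\cc = 1 - \frac{3(k-2)^2}{k} \qquad \text{and} \qquad \ceff = 1 - \frac{3}{k}.
\]
The numbers $h_M - \cc/24$ are $r^2/8k - 1/24$ for $r = 1, 3, \ldots, k-2$. As $k \rightarrow \infty$, the number $n$ of polar weights is asymptotic to $\sqrt{k/12}$. So $\cc \sim -36n^2$, and the number of linearly independent characters is asymptotic to $6n^2$. The quantities bounded in Theorem \ref{main} (c) can thus grow at least quadratically in $n$ while $\ceff < 1$.

\subsection{Charged free fermions}

Let $V$ be the charged free fermions VOSA, with both generators of conformal weight $1/2$. Let $r$ be prime to $6$, and let $G$ be the group of charge rotations of order $2r$. Then $V^G$ is a rank one lattice VOA, so Theorem \ref{super} applies.

The twisted modules are indexed by $\delta \in \frac{1}{2r}\Z/\Z$. By the character formulas of \cite{VE}, the eigenvalues of $L_0 - \cc/24$ are obtained by adding nonnegative integers to the numbers
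\[
\tfrac{1}{2}\left(\delta - \tfrac{1}{2} + j\right)^2 - \tfrac{1}{24}, \qquad j \in \Z.
\]
Each twisted module has at most one negative eigenvalue, so we may take $\mu = 1$ and $n = 2r$. For $\delta = 1/2 + 1/2r$ the lowest eigenvalue is $(3-r^2)/24r^2$, and $r^2$ divides its denominator. The bound on squares therefore has the optimal power of $n$ in Theorem \ref{super} as well.

\subsection{Cyclic permutations}

Let $V$ be the $p^\text{th}$ tensor power of the $E_8$ lattice VOA, with $p \geq 5$ prime, and let $G$ be generated by a cyclic permutation of the factors. Then $\cc =8p$, and $V^G$ is strongly rational by \cite{CM}. By \cite{BDM}, for each $g \neq 1$ the irreducible $g$-twisted module has character
\[
j(\tau/p)^{1/3} = q^{-1/3p}\left(1 + 248q^{1/p} + \cdots\right).
\]
So Theorem \ref{super} applies with $n = 2$ and $\mu = p/3$, while the denominator $3p$ is unbounded. The dependence on $\mu$ cannot be removed, and must be at least linear.

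\end{document}
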